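\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem*{statement}{Statement $(\ast)$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{propdef}{Proposition-Definition}
\newtheorem{remsintro}[propdef]{Remarks}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vS}{\vec{\Psi}}
\newcommand{\vH}{\vec{H}}
\newcommand{\vHb}{\overline{\vec{H}_0}}
\newcommand{\vL}{\vec{L}}
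\newcommand{\vT}{\vec{T}}
\newcommand{\vU}{\vec{U}}
\newcommand{\vV}{\vec{V}}
\newcommand{\vX}{\vec{X}}
\newcommand{\vY}{\vec{Y}}
\newcommand{\vZ}{\vec{Z}}
\newcommand{\vF}{\vec{F}}
\newcommand{\vA}{\vec{A}}
\newcommand{\II}{\vec{\mathbb{I}}}
\newcommand{\z}{\bar{z}}
\newcommand{\pz}{\partial_z}
\newcommand{\pzb}{\partial_{\bar z}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Second Residue of Weak Limits of Willmore Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Michelat and Rivi\`ere stated that at a branch point of multiplicity $\theta_0\geq 2$ of a weak limit of Willmore immersions, the second residue is at most $\theta_0-2$. Explicit examples show that this is false in every codimension. Under the same hypotheses, we prove a sharp substitute: the second residue exceeds $(\theta_0-1)/2$ by at most $1/4\pi$ times the Willmore energy and normal curvature that concentrate at the point. For minimal bubbling in $\R^3$, this improves the bound $\theta_0-2$, due in the case of one bubble to Marque, to $(\theta_0-1)/2$. The proof consists of one differential inequality and the maximum principle.
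\end{abstract}

\tableofcontents

\section{Introduction}

Let $\vP$ be an immersion of a closed surface $\Sigma$ into $\R^n$, $n\geq 3$, with induced metric $g$ and mean curvature vector $\vH$. One calls $\vP$ a Willmore immersion if it is a critical point of
\[
W(\vP)=\int_\Sigma|\vH|^2\dv_g .
\]
The Euler--Lagrange equation is preserved by M\"obius transformations, so that inversions of minimal surfaces provide many solutions. Even modulo these transformations and under an energy bound, Willmore immersions do not form a compact set: a sequence may develop bubbles and converge to a surface with branch points. One would like to know how singular such a limit can be. The relevant invariant was introduced by Bernard and Rivi\`ere.

\begin{propdef}[\cite{BR1}]\label{def}
Let $\vP\in W^{2,2}\cap W^{1,\infty}(D^2,\R^n)$ restrict to a smooth conformal Willmore immersion of $D^2\setminus\{0\}$ with finite total curvature, and write $g=e^{2\lambda}|dz|^2$. There is an integer $\theta_0\geq 1$, the \emph{multiplicity}, such that as $z\to 0$
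\begin{equation}\label{explambda}
\lambda=(\theta_0-1)\log|z|+O(1).
\end{equation}
Moreover, either $\vH=O(\log|z|)$, in which case one sets $r=0$, or there are an integer $1\leq r\leq\theta_0-1$ and a vector $\vec C_0\in\C^n\setminus\{0\}$ such that
\begin{equation}\label{expH}
\vH=\Re\big(\vec C_0z^{-r}\big)+o(|z|^{-r}).
\end{equation}
The integer $r$ is the \emph{second residue}.
\end{propdef}

We consider sequences $\vP_k:\Sigma\to\R^n$ of Willmore immersions such that
\begin{equation}\label{hyp}
\sup_k W(\vP_k)<\infty\quad\text{and the conformal classes stay in a compact subset of the moduli space.}
\end{equation}
By \cite[Theorems I.2 and I.3]{BR2}, we may pass to a subsequence and compose with diffeomorphisms and M\"obius transformations so that the conformal structures converge smoothly and $\vP_k$ converges smoothly, outside a finite set, to a branched Willmore immersion $\vP_\infty$. This is the \emph{weak limit}. A \emph{bubble} at $p\in\Sigma$ is an immersion that is the smooth limit, on $\C$ minus a finite set, of rescalings $z\mapsto c_k(\vP_k(x_k+\rho_kz)-y_k)$ with $x_k\to p$ and $\rho_k\to0$. After an inversion if it is unbounded, a bubble extends to a branched Willmore sphere, the \emph{compactified bubble}. The main theorem of the preprint \cite{MR} of Michelat and Rivi\`ere is the following.

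\begin{statement}[{\cite[Theorem A]{MR}}]
Assume \eqref{hyp}. At each branch point of multiplicity $\theta_0\geq2$ of $\vP_\infty$ or of a compactified bubble, one has $r\leq\theta_0-2$.
\end{statement}

This statement has no proof, simple or otherwise, because it is false.

\begin{thmintro}\label{ta}
Statement $(\ast)$ fails for every $n\geq3$. More precisely:
\begin{enumerate}
\item[(1)] There is a uniformly bounded sequence of Willmore immersions $S^2\to\R^3$ of energy $16\pi$ whose weak limit has a branch point with $\theta_0=3$ and $r=2$.
\item[(2)] For every $m\geq2$, there is a sequence of conformal Willmore immersions of the Fermat curve of degree $m$ into $\R^4$, of energy $4\pi m$, whose weak limit has a branch point with $\theta_0=m$ and $r=m-1$. There is only one bubble, and it is minimal. If $m\geq3$, any other choice of diffeomorphisms and M\"obius transformations gives a weak limit with the same $\theta_0$ and $r$.
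\end{enumerate}
\end{thmintro}

Part (1) is not new in substance. Marque \cite[Theorem 1.3]{M1} degenerated the four-ended surfaces of Bryant \cite{Bryant} so as to produce an Enneper bubble, which \cite[Theorem B]{MR} would forbid. Bernard, Laurain and Marque \cite[Section 2.6]{BLM} then observed that the inverted Enneper surface can be made the weak limit. We verify a symmetric variant of their example from scratch. We have not found part (2) in the literature. It shows that the one-bubble case \cite[Theorem 4.1]{MR} fails too, and it locates the error in the proof (Remark \ref{error}).

Our main result replaces $(\ast)$ by an inequality that holds under the hypothesis \eqref{hyp} alone. Let $\s{\cdot}{\cdot}$ be the complex bilinear extension of the scalar product, and $|\vY|^2=\s{\vY}{\overline{\vY}}$. In terms of the second fundamental form $\II$ in an orthonormal frame, the Weingarten vector and the norm of the normal curvature are
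\[
\vH_0=\tfrac12(\II_{11}-\II_{22})-i\,\II_{12},\qquad |K^N|=2\,|\Re\vH_0\wedge\Im\vH_0| .
\]
Thus $K^N=0$ if $n=3$, and in general
\begin{equation}\label{wintgen}
|\vH_0|^4-|K^N|^2=|\s{\vH_0}{\vH_0}|^2 .
\end{equation}
An immersion is \emph{isotropic} if $\s{\vH_0}{\vH_0}\equiv0$; complex curves in $\C^2$ are examples. The Willmore energy and the normal curvature that concentrate at $p$ are
\[
\cE(p)=\lim_{\rho\to0}\limsup_{k\to\infty}\int_{B_\rho(p)}|\vH_k|^2\dv_{g_k},\qquad
\cN(p)=\lim_{\rho\to0}\limsup_{k\to\infty}\int_{B_\rho(p)}|K^N_k|\dv_{g_k}.
\]

\begin{thmintro}\label{tb}
Assume \eqref{hyp}, with $n\geq3$ arbitrary. At every branch point $p$ of $\vP_\infty$ of multiplicity $\theta_0\geq2$,
\begin{equation}\label{main}
r(p)\leq\frac{\theta_0-1}{2}+\frac{\cE(p)+\cN(p)}{4\pi}.
\end{equation}
The same inequality holds at every branch point $p\in\C$ of a compactified bubble $\C\cup\{\infty\}\to\R^n$, and also at $p=\infty$ if $\Sigma$ is a sphere. In that case $\cE$ and $\cN$ refer to the sequence that converges to the compactified bubble.
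\end{thmintro}

This gives back the conclusion of $(\ast)$ in the following situations.

\begin{corintro}\label{tc}
Let $p$ be a branch point of $\vP_\infty$ of multiplicity $\theta_0\geq2$.
\begin{enumerate}
\item[(1)] If $n=3$ and $\cE(p)<2\pi(\theta_0-1)$, then $r(p)\leq\theta_0-2$. If $n=3$ and $\cE(p)=0$, then $r(p)\leq(\theta_0-1)/2$.
\item[(2)] If $n\geq 3$, $\cE(p)=0$ and some bubble at $p$ is not isotropic, then $r(p)\leq\theta_0-2$.
\end{enumerate}
\end{corintro}

\begin{remsintro}
\begin{enumerate}
\item[(1)] By the energy identity of \cite{BR2}, $\cE(p)$ is the sum of the Willmore energies of the bubbles at $p$, before compactification. So $\cE(p)=0$ means that all these bubbles are minimal. We use the identity only for this interpretation.
\item[(2)] The closest earlier result is due to Marque \cite[Theorem 1.5]{M1}: if $n=3$ and there is a single bubble at $p$, which is minimal, then $r(p)\leq\theta_0-2$. His proof goes through the $\varepsilon$-regularity theorem of \cite{M2} and expansions in the neck. Corollary \ref{tc} contains this result, allows any number of bubbles, and gives a better bound for $\theta_0\geq5$.
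\item[(3)] If $\Sigma$ has positive genus, we claim nothing at the point $\infty$ of a bubble. This point is not surrounded by a disk in $\Sigma$, and our argument needs one.
\end{enumerate}
\end{remsintro}

Equality holds in \eqref{main} for each of the three sequences of Figure \ref{table}, the first of which is read off from \cite[Section 2]{M1} and \cite[Figure 1]{MR}. The second line shows that the threshold in Corollary \ref{tc}(1) is optimal for $\theta_0=3$. The third shows that isotropic bubbles have to be excluded in Corollary \ref{tc}(2).

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Weak limit & $n$ & $\theta_0$ & $\cE$ & $\cN$ & $r$\\
\hline
Inverted L\'opez surface, \cite{M1} & $3$ & $3$ & $0$ & $0$ & $1$\\
Inverted Enneper surface, Theorem \ref{ta}(1) & $3$ & $3$ & $4\pi$ & $0$ & $2$\\
Inverted Fermat curve, Theorem \ref{ta}(2) & $4$ & $m$ & $0$ & $2\pi(m-1)$ & $m-1$\\
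\hline
\end{tabular}
\caption{Cases of equality in Theorem \ref{tb}}\label{table}
\end{figure}

The proof of Theorem \ref{tb} needs no neck analysis, no Lorentz spaces and no compensation estimates. It applies the maximum principle to the following pointwise inequality.

\begin{thmintro}\label{td}
Let $\vP:D^2\to\R^n$ be a smooth conformal Willmore immersion, and let $\vL:D^2\to\R^n$ be any potential of its conservation law \eqref{defL}. Then
\[
-\Delta_g\log\big(1+|\vH|^2+|\vL|^2\big)\leq|\vH_0|^2+|K^N| .
\]
\end{thmintro}

The potential $\vL$ is due to Rivi\`ere \cite{R}, and the $\bar\partial$-equation for $\vH+i\vL$ is the one used in \cite{MR}, where $\vL$ is normalised to be half of ours. In $\R^3$, the pair $(\vH,\vL)$ is essentially the B\"acklund transform of \cite[Section 9]{BFLPP}. The inequality was suggested by this fact and by the description of Willmore surfaces through Dirac operators (see \cite{Schmidt}), although the proof uses neither. We do not know of an earlier occurrence of Theorems \ref{tb} and \ref{td}.

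\section{Pointwise control of the mean curvature}\label{sec2}

Let $\vP:D^2\to\R^n$ be a smooth conformal immersion, with $g=e^{2\lambda}|dz|^2$ and Gauss curvature $K$. A superscript $N$ denotes the normal part, and we write $\vX=\nabla^N_z\vH$. We have $\s{\pz\vP}{\pz\vP}=0$ and $|\pz\vP|^2=\frac12e^{2\lambda}$. The structure equations read, for any normal field $\vY$,
\begin{equation}\label{structure}
\begin{gathered}
\pz\pzb\vP=\tfrac12e^{2\lambda}\vH,\qquad \pz\big(e^{-2\lambda}\pz\vP\big)=\tfrac12\vH_0,\\
\pz\vY=\nabla^N_z\vY-\s{\vY}{\vH}\pz\vP-\s{\vY}{\vH_0}\pzb\vP .
\end{gathered}
\end{equation}
The Gauss and Codazzi equations are
\begin{equation}\label{gauss}
-e^{-2\lambda}\Delta\lambda=K=|\vH|^2-|\vH_0|^2,\qquad \nabla^N_{\z}\big(e^{2\lambda}\vH_0\big)=e^{2\lambda}\vX,
\end{equation}
and the Willmore equation is $\Delta_g^N\vH+2\Re\big(\s{\vH}{\vH_0}\vHb\big)=0$.

We first recall how $\vL$ is obtained. Differentiating the product $\s{\vH}{e^{2\lambda}\vH_0}\,e^{-2\lambda}\pzb\vP$ gives
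\begin{equation}\label{product}
\pzb\big(\s{\vH}{\vH_0}\pzb\vP\big)=\big(\s{\overline{\vX}}{\vH_0}+\s{\vH}{\vX}\big)\pzb\vP+\tfrac12e^{2\lambda}\s{\vH}{\vH_0}\vHb .
\end{equation}
Hence the vector $\vT=\vX+\s{\vH}{\vH_0}\pzb\vP$ satisfies
\[
\pzb\vT=\nabla^N_{\z}\vX+\tfrac12e^{2\lambda}\s{\vH}{\vH_0}\vHb+\Big(\s{\overline{\vX}}{\vH_0}\pzb\vP-\s{\vX}{\vHb}\pz\vP\Big).
\]
The bracket is purely imaginary, so $4e^{-2\lambda}\Re\pzb\vT$ is the left-hand side of the Willmore equation. If $\vP$ is Willmore, the form $\Im(\vT\,dz)$ is therefore closed. There is then a map $\vL:D^2\to\R^n$, unique up to a constant, such that $d\vL=2\Im(\vT\,dz)$, that is,
\begin{equation}\label{defL}
i\,\pz\vL=\vT=\nabla^N_z\vH+\s{\vH}{\vH_0}\pzb\vP .
\end{equation}

\begin{proof}[Proof of Theorem \ref{td}]
Set $\vV=\vH+i\vL$ and $u=1+|\vV|^2=1+|\vH|^2+|\vL|^2$.

\textbf{Step 1. Derivatives of $\vV$.} We have $\pz\vV=\pz\vH+\vT$ and $\pzb\vV=\overline{\pz\vH-\vT}$. By \eqref{structure},
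\begin{equation}\label{dV}
\pz\vV=2\vX-|\vH|^2\pz\vP,\qquad \pzb\vV=-|\vH|^2\pzb\vP-2\s{\vH}{\vHb}\pz\vP .
\end{equation}
We differentiate the second identity with the help of the conjugate of \eqref{product}:
\begin{equation}\label{ddV}
\pz\pzb\vV=-2\s{\vH}{\vX}\pzb\vP-2\big(\s{\vH}{\overline{\vX}}+\s{\vX}{\vHb}\big)\pz\vP-\tfrac12e^{2\lambda}|\vH|^2\vH-e^{2\lambda}\s{\vH}{\vHb}\vH_0 .
\end{equation}

\textbf{Step 2. Derivatives of $u$.} Fix a point, and multiply the coordinate by a positive constant so that $e^{2\lambda}=2$ there. At this point $|\pz\vP|=1$ and $\Delta_g=2\pz\pzb$. Put
\[
\vU=\vH+i\vL^N,\qquad \beta=\s{\vL}{\pz\vP},\qquad P=\s{\vU}{\vH_0},\qquad Q=\s{\overline{\vU}}{\vH_0},\qquad \vZ=2\vX-i\bar\beta\,\vH_0 .
\]
Then
\[
\vV=\vU+i\bar\beta\,\pz\vP+i\beta\,\pzb\vP,\qquad u=1+|\vU|^2+2|\beta|^2,\qquad 2\s{\vH}{\vH_0}=P+Q .
\]
In $\pz u=\s{\pz\vV}{\overline{\vV}}+\s{\vV}{\overline{\pzb\vV}}$, the two terms containing $|\vH|^2$ cancel, and we obtain
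\begin{equation}\label{du}
\pz u=2\s{\vX}{\overline{\vU}}-i\bar\beta(P+Q)=\s{\vZ}{\overline{\vU}}-i\bar\beta P .
\end{equation}
Next, \eqref{dV} and \eqref{ddV} give
\begin{align*}
|\pz\vV|^2+|\pzb\vV|^2&=4|\vX|^2+2|\vH|^4+|P+Q|^2,\\
\s{\pz\pzb\vV}{\overline{\vV}}&=2i\big(\bar\beta\s{\vH}{\vX}+\beta\s{\vH}{\overline{\vX}}\big)+2i\beta\s{\vX}{\vHb}-|\vH|^2\s{\vH}{\overline{\vU}}-(\overline P+\overline Q)\,Q .
\end{align*}
The first term of the last line is purely imaginary, and $\Re\s{\vH}{\overline{\vU}}=|\vH|^2$. Since $\pz\pzb u$ is the first line plus twice the real part of the second,
\begin{equation}\label{ddu}
\pz\pzb u=4|\vX|^2+4\Re\big(i\beta\s{\vX}{\vHb}\big)+|P|^2-|Q|^2=|\vZ|^2-|\beta|^2|\vH_0|^2+|P|^2-|Q|^2 .
\end{equation}

\textbf{Step 3. Conclusion.} By \eqref{du} and the Cauchy--Schwarz inequality,
\[
|\pz u|^2\leq\big(|\vU|^2+2|\beta|^2\big)\big(|\vZ|^2+\tfrac12|P|^2\big)\leq u\,\big(|\vZ|^2+\tfrac12|P|^2\big).
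\]
Combining this with \eqref{ddu}, we get
\begin{equation}\label{almost}
-u\,\Delta_g\log u=2\Big(\frac{|\pz u|^2}{u}-\pz\pzb u\Big)\leq 2|\beta|^2|\vH_0|^2+|Q|^2+\big(|Q|^2-|P|^2\big).
\end{equation}
Clearly $|Q|^2\leq|\vU|^2|\vH_0|^2$. Write $\vH_0=\vec a+i\vec b$ with $\vec a,\vec b$ real. Then $P$ and $\overline Q$ are the numbers $\s{\vU}{\vec a}\pm i\s{\vU}{\vec b}$, whence
\[
|Q|^2-|P|^2=4\Im\big(\overline{\s{\vU}{\vec a}}\,\s{\vU}{\vec b}\big)=4\s{\vH\wedge\vL^N}{\vec a\wedge\vec b}\leq 2|\vH||\vL^N||K^N|\leq|\vU|^2|K^N| .
\]
So the right-hand side of \eqref{almost} is at most $u\,(|\vH_0|^2+|K^N|)$.
\end{proof}

\section{Second residue of weak limits: local case}\label{sec3}

Throughout this section, $\vP_k:D^2\to\R^n$ are smooth conformal Willmore immersions. They converge in $C^\infty_{\mathrm{loc}}(D^2\setminus\{0\})$ to a map $\vP_\infty$ as in Proposition-Definition \ref{def}, with multiplicity $\theta_0$ and second residue $r$. We write $B_\rho=B_\rho(0)$.

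\begin{theorem}\label{local}
For every $0<\rho<1/2$,
\[
4\pi r\leq\liminf_{k\to\infty}\int_{B_\rho}\big(|\vH_{0,k}|^2+|K^N_k|\big)\dv_{g_k}.
\]
\end{theorem}

\begin{proof}
We may assume that $r\geq1$. Let $f_k=(|\vH_{0,k}|^2+|K^N_k|)e^{2\lambda_k}$.

\textbf{Step 1. Upper bound.} Choose the potential $\vL_k$ so that it vanishes at one point of $\partial B_\rho$, and set $v_k=\log(1+|\vH_k|^2+|\vL_k|^2)$. Both $\vH_k$ and $d\vL_k$ converge uniformly on $\partial B_\rho$. Hence $v_k\leq C_\rho$ on this circle, with $C_\rho$ independent of $k$. By Theorem \ref{td}, the function
\[
z\longmapsto v_k(z)-\frac1{2\pi}\int_{B_\rho}\log\frac1{|z-w|}\,f_k(w)\,|dw|^2
\]
is subharmonic in $B_\rho$. The integral is non-negative on $\overline B_\rho$, as $|z-w|<1$. The maximum principle therefore gives
\begin{equation}\label{upper}
\log\big(1+|\vH_k(z)|^2\big)\leq C_\rho+\frac1{2\pi}\int_{B_\rho}\log\frac1{|z-w|}\,f_k(w)\,|dw|^2\qquad\text{for all } z\in B_\rho .
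\end{equation}

\textbf{Step 2. Average along a ray.} Choose $\omega\in S^1$ such that $\Re(\vec C_0\omega^{-r})\neq0$. By \eqref{expH}, there is $c>0$ such that $|\vH_\infty(s\omega)|\geq c\,s^{-r}$ for small $s>0$. For $\sigma>0$ and $w\in\C$, projecting $w$ on the line $\R\omega$ shows that
\[
\frac1\sigma\int_\sigma^{2\sigma}\log\frac{1}{|s\omega-w|}\,ds\leq\frac1\sigma\int_{-\sigma/2}^{\sigma/2}\log\frac1{|s|}\,ds=1+\log\frac2\sigma .
\]
For small $\sigma$, we average \eqref{upper} over the segment $[\sigma\omega,2\sigma\omega]$ and let $k\to\infty$. This yields
\[
2r\log\frac1{2\sigma}+2\log c\leq C_\rho+\frac1{2\pi}\Big(1+\log\frac2\sigma\Big)\liminf_{k\to\infty}\int_{B_\rho}f_k\,|dw|^2 .
\]
It remains to divide by $\log(1/\sigma)$ and to let $\sigma\to0$.
\end{proof}

The multiplicity enters through the Gauss--Bonnet formula.

\begin{lemma}\label{GB}
We have $\displaystyle\lim_{\rho\to0}\limsup_{k\to\infty}\int_{B_\rho}|\vH_{0,k}|^2\dv_{g_k}=\cE(0)+2\pi(\theta_0-1)$.
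\end{lemma}

\begin{proof}
By \eqref{gauss},
\[
\int_{B_\rho}\big(|\vH_{0,k}|^2-|\vH_k|^2\big)\dv_{g_k}=\int_{\partial B_\rho}\partial_\nu\lambda_k\ \underset{k\to\infty}{\longrightarrow}\ \int_{\partial B_\rho}\partial_\nu\lambda_\infty=:2\pi\,d(\rho).
\]
Since $\vP_\infty$ has finite total curvature, $\Delta\lambda_\infty$ is integrable on the punctured disk, so $d(\rho)$ has a limit as $\rho\to0$. Now $d(\rho)$ is the derivative with respect to $\log\rho$ of the mean of $\lambda_\infty$ over $\partial B_\rho$. By \eqref{explambda}, the limit can only be $\theta_0-1$.
\end{proof}

\section{Second residue of weak limits: general case}\label{sec4}

\begin{proof}[Proof of Theorem \ref{tb}]
Let $p$ be a branch point of $\vP_\infty$. As the conformal structures converge smoothly, there are conformal charts for $\vP_k$ that converge smoothly to a small conformal chart for $\vP_\infty$ centred at $p$. In these charts we are in the situation of Section \ref{sec3}. Letting $\rho\to0$ in Theorem \ref{local} and using Lemma \ref{GB}, we find
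\[
4\pi r(p)\leq 2\pi(\theta_0-1)+\cE(p)+\cN(p),
\]
which is \eqref{main}.

A compactified bubble is the smooth limit, on $\C$ minus a finite set, of maps $z\mapsto\Xi_k\circ\vP_k(x_k+\rho_kz)$, where the $\Xi_k$ are M\"obius transformations. The image of $\vP_k$ is a null set, so after an arbitrarily small perturbation of $\Xi_k$ these maps omit $\infty$. They are then smooth conformal Willmore immersions on any given disk of $\C$ for large $k$, and Section \ref{sec3} applies around every $p\in\C$. If $\Sigma$ is a sphere, we take all the $\vP_k$ conformal for the standard structure and use a stereographic chart. The rescaled maps are then defined on $\C\cup\{\infty\}$, and Section \ref{sec3} applies around $\infty$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tc}]
As $r$ is an integer, \eqref{main} implies $r\leq\theta_0-2$ as soon as $\cE(p)+\cN(p)<2\pi(\theta_0-1)$. If $n=3$, then $\cN(p)=0$, and part (1) follows.

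For part (2), note that the measure $(|\vH_0|^2-|K^N|)\dv_g$ is invariant under rescaling, and non-negative by \eqref{wintgen}. For a bubble that is not isotropic, it gives a mass $\delta>0$ to some compact set on which the convergence is smooth. Hence, for every $\rho>0$,
\[
\liminf_{k\to\infty}\int_{B_\rho(p)}\big(|\vH_{0,k}|^2-|K^N_k|\big)\dv_{g_k}\geq\delta .
\]
Since $\cE(p)=0$, Lemma \ref{GB} gives $\cN(p)\leq2\pi(\theta_0-1)-\delta$.
\end{proof}

\section{Weak limits with maximal second residue}\label{sec5}

We now prove Theorem \ref{ta}. Both families are inversions of minimal surfaces, and the classical facts that we need about these are proved in the Appendix (Lemma \ref{inversion}). A Willmore immersion into $\R^3$ or $\R^4$ remains one in any larger Euclidean space, so parts (1) and (2) imply the first assertion of the theorem.

\subsection{Complex curves: proof of Theorem \ref{ta}(2)}

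Let $\Sigma=\{[x:y:w]\in\C\mathbb P^2:\ x^m+y^m=w^m\}$. It is a smooth curve of genus $(m-1)(m-2)/2$, on which $x$ and $y$ have no common zero. For $0<s\leq1$, define maps into $\C^2=\R^4$ by
\[
\vS_s=\frac{(x,y)}{w-sx},\qquad \vP_s=\frac{\vS_s}{|\vS_s|^2}=\frac{(\bar w-s\bar x)\,(x,y)}{|x|^2+|y|^2}.
\]
The last formula shows that $\vP_s\to\vP_1$ in $C^\infty(\Sigma,\R^4)$ as $s\to1$.

\textbf{Step 1. The immersions.} Since $x$, $y$ and $w-sx$ form a system of homogeneous coordinates, $\vS_s$ is a holomorphic embedding away from its poles, and it omits the origin. If $\Psi^1,\Psi^2$ are its components, Lemma \ref{inversion} applies to $\vF=(\Psi^1,-i\Psi^1,\Psi^2,-i\Psi^2)$. The poles are the intersections of $\Sigma$ with the line $w=sx$, that is, the points $[1:y:s]$ with $y^m=s^m-1$. For $s<1$ there are $m$ of them, all simple, so $\vP_s$ is a smooth conformal Willmore immersion of energy $4\pi m$. For $s=1$ there is a single pole $p=[1:0:1]$, of order $m$. So $\vP_1$ has one branch point, with $\theta_0=m$, and $W(\vP_1)=4\pi m$. In particular $\cE(p)=0$.

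\textbf{Step 2. The second residue.} Near $p$ we use the chart $x=1$, $y=z$, $w=(1+z^m)^{1/m}$. As $\log|w-s|^2$ is harmonic away from the poles, \eqref{Hinv} gives $e^{2\lambda_s}|\vH_s|^2=\Delta\log(1+|z|^2)$. In other words,
\begin{equation}\label{exact}
e^{\lambda_s}|\vH_s|=\frac{2}{1+|z|^2}\qquad\text{for all } 0<s\leq1 .
\end{equation}
For $s=1$, this and \eqref{explambda} show that $|\vH_1|$ is comparable to $|z|^{1-m}$. Hence $r(p)=m-1$.

\textbf{Step 3. The bubble.} Put $s=1-\delta^{m-1}$, so that $w-s=\delta^{m-1}+z^m/m+O(|z|^{2m})$. As $\delta\to0$,
\[
\delta^{-m}\big(\vP_s(\delta\zeta)-\vP_s(0)\big)\longrightarrow\big(\bar\zeta^m/m,\ \zeta\big)\qquad\text{in } C^\infty_{\mathrm{loc}}(\C).
\]
The limit is a minimal immersion with metric $(1+|\zeta|^{2m-2})|d\zeta|^2$, so that $\int|\vH_0|^2\dv=-\int K\dv=2\pi(m-1)$ for it. By Lemma \ref{GB} and $\cE(p)=0$, this is all the curvature that concentrates at $p$. No other bubble can therefore carry any. The same lemma and \eqref{wintgen} give $\cN(p)\leq2\pi(m-1)$, and \eqref{main} forces equality, as recorded in Figure \ref{table}.

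\textbf{Step 4. Other normalisations.} Let $m\geq3$, so that $\Sigma$ has positive genus, and let $s_k\to1$. Suppose that $\Xi_k\circ\vP_{s_k}\circ\psi_k$ has a weak limit in the sense of the Introduction, for some M\"obius transformations $\Xi_k$ and diffeomorphisms $\psi_k$. Let $h$ be the conformal metric of constant curvature and area one on $\Sigma$. The metrics $\psi_k^\ast h$ converge smoothly, because their conformal structures do. By the Arzel\`a--Ascoli theorem, a subsequence of $\psi_k$ converges smoothly to a diffeomorphism $\psi$.

If the sequence $\Xi_k$ left every compact subset of the M\"obius group, a subsequence would converge to a constant, locally uniformly outside one point of $\R^n\cup\{\infty\}$. The weak limit would then be constant on an open set, which is absurd. So a subsequence of $\Xi_k$ converges to some $\Xi$, and the weak limit is $\Xi\circ\vP_1\circ\psi$. Near $p$, composition with $\Xi$ changes $\lambda$ by a bounded term, and it changes $|\vH|$ by a factor bounded above and below and by a bounded term. Thus $\theta_0$ and $r$ are unchanged. \qed

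\begin{rem}\label{error}
In Step 2 of the proof of \cite[Theorem 4.1]{MR}, the quantity $e^\lambda\vH$ is treated as invariant under the rescaling $\vS_k(z)=c_k(\vP_k(\rho_kz)-\vP_k(0))$. It is deduced that $e^{\lambda_k}\vH_k$ is small on the inner boundary of the neck. The correct scaling law is
\[
\big(e^{\lambda}\vH\big)_{\vS_k}(z)=\rho_k\,\big(e^{\lambda_k}\vH_k\big)(\rho_kz),
\]
and the factor $\rho_k$ destroys this estimate. In the example above, \eqref{exact} shows that $e^{\lambda_s}|\vH_s|$ is close to $2$ on the whole neck.
\end{rem}

\subsection{The Enneper surface: proof of Theorem \ref{ta}(1)}

For $t\geq0$, consider the rational functions
\[
a=\frac{z-tz^4/4}{1-tz^3},\qquad b=\frac{z^2/2}{1-tz^3},\qquad c=\frac{z^3/3}{1-tz^3},\qquad
\alpha=\frac{1+tz^3/2}{1-tz^3},\qquad \gamma=\frac{z}{1-tz^3}.
\]
They satisfy $a'=\alpha^2$, $b'=\alpha\gamma$ and $c'=\gamma^2$, and $\alpha$ and $\gamma$ have no common zero in $\C$. Hence $\vF_t=(a-c,\ i(a+c),\ 2b-1)$ satisfies $\s{\vF_t'}{\vF_t'}=0$, and $\vF_t'\neq0$ away from the poles. For $t>0$, there are four poles on $\C\cup\{\infty\}$, all simple: the roots of $tz^3=1$, and $\infty$. For $t=0$, there is one pole, of order $3$, at $\infty$. We identify $\R^3$ with $\C\times\R$ and set
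\[
\vS_t=\Re\vF_t=\big(\bar a-c,\ 2\Re b-1\big).
\]
In particular, $\vS_0=(\z-z^3/3,\ \Re z^2-1)$ is an Enneper surface.

\textbf{Step 1. For small $t\geq0$, $|\vS_t|$ is uniformly bounded from below.} Otherwise there are $t_k\to0$ and $z_k\in\C$ such that $\vS_{t_k}(z_k)\to0$. If a subsequence of $z_k$ is bounded, then $\vS_0$ has a zero. This is impossible, since $\z=z^3/3$ implies $z^2\in\{0,3,-3\}$, and so $\Re z^2\neq1$.

Thus $z_k\to\infty$. We drop the index and put $\tau=tz^3$. Since
\[
|\bar a-c|\geq\frac{|z|}{|1-\tau|}\Big(\frac{|z|^2}{3}-\Big|1-\frac\tau4\Big|\Big)
\]
and the left-hand side is bounded, we must have $\tau\to\infty$. Then $\bar a=\frac{\z}{4}(1+o(1))$ and $-c=\frac1{3t}(1+o(1))$, which forces $tz\to-4/3$. It follows that
\[
2b=\frac1{tz}\cdot\frac{\tau}{1-\tau}\longrightarrow\frac34 .
\]
The last coordinate of $\vS_t$ therefore tends to $-1/4$, a contradiction.

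\textbf{Step 2. The weak limit.} By Step 1 and Lemma \ref{inversion}, for small $t>0$ the maps $\vP_t=\vS_t/|\vS_t|^2$ are uniformly bounded, smooth, conformal Willmore immersions of $S^2$ with energy $16\pi$. As $t\to0$, they converge in $C^\infty_{\mathrm{loc}}(\C)$ to $\vP_0$. The latter has energy $12\pi$ and a branch point of multiplicity $3$ at $\infty$. In particular $\cE(\infty)=4\pi$.

The unit normal of $\vS_0$ is $\vec n=(2z,\ |z|^2-1)/(1+|z|^2)$, and as $z\to\infty$
\[
\s{\vS_0}{\vec n}=\frac{(1+|z|^2/3)\Re z^2-|z|^2+1}{1+|z|^2}=\frac13\Re z^2+O(1).
\]
By \eqref{Hinv}, the mean curvature of $\vP_0$ satisfies $|\vH|=\frac23|\Re\zeta^{-2}|+O(1)$ in the chart $\zeta=1/z$. Hence $r=2$. \qed

\section{Appendix: inversions of minimal surfaces}

The following construction goes back to Bryant \cite{Bryant}.

\begin{lemma}\label{inversion}
Let $\Sigma$ be a closed Riemann surface and let $\vF:\Sigma\to\C^n$ be meromorphic, with $\s{d\vF}{d\vF}=0$. Assume that, away from the poles, $d\vF$ and $\vS=\Re\vF$ do not vanish. Then $\vP=\vS/|\vS|^2$ is a branched conformal Willmore immersion of finite total curvature. It has multiplicity $m$ at a pole of order $m$, and it is a smooth immersion near a simple pole. Away from the poles,
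\begin{equation}\label{Hinv}
e^{2\lambda_{\vP}}|\vH_{\vP}|^2=\Delta\log|\vS|^2\qquad\text{and}\qquad|\vH_{\vP}|=2\,|\vS^N| ,
\end{equation}
where $\vS^N$ is the part of $\vS$ normal to the immersion $\vS$. Finally, $W(\vP)$ is $4\pi$ times the sum of the orders of the poles.
\end{lemma}

\begin{proof}
Away from the poles, $\vS$ is a conformal minimal immersion, so $\vP$ is Willmore. We have $\lambda_{\vP}=\lambda_{\vS}-\log|\vS|^2$, and the form $|\vH_0|^2\dv_g$ is M\"obius invariant. The first identity of \eqref{Hinv} therefore follows from \eqref{gauss}. The second follows from the first, because $\Delta\vS=0$ gives $\Delta\log|\vS|^2=4e^{2\lambda_{\vS}}|\vS^N|^2/|\vS|^4$.

At a pole with leading term $\vA z^{-m}$, we have $\s{\vA}{\vA}=0$. Hence
\[
|\vS|^2=\tfrac12|\vA|^2|z|^{-2m}(1+O(|z|)),
\]
and this expansion can be differentiated. As $e^{\lambda_{\vS}}$ is comparable to $|z|^{-m-1}$, the multiplicity of $\vP$ is $m$. Integrating the first identity of \eqref{Hinv} by Stokes' theorem gives the value of $W(\vP)$. The total curvature of $\vP$ is finite because $W(\vP)$ and the total curvature of $\vS$ are.

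If the pole is simple, write $\vF=\vA/z+\vec G$ with $\vec G$ holomorphic. Then $\vP$ is the quotient of the smooth maps
\begin{align*}
|z|^2\,\vS&=\Re(\vA\z)+|z|^2\Re\vec G,\\
|z|^2|\vS|^2&=\tfrac12|\vA|^2+2\s{\Re(\vA\z)}{\Re\vec G}+|z|^2|\Re\vec G|^2 .
\end{align*}
So $\vP$ is smooth at $0$, with injective differential $z\mapsto2|\vA|^{-2}\Re(\vA\z)$. The Willmore equation holds there by continuity.
\end{proof}

\end{document}
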